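\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\calM}{\mathcal M}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\Zn}{\mathbb Z/n\mathbb Z}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\Nbar}{\overline{\mathbb N}}

\begin{document}
\title[A short proof of uniqueness for nuclear embeddings]{A short proof of uniqueness for nuclear embeddings into ultraproducts of finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and White showed that traces and total $K$-theory determine, up to unitary conjugacy, the unital, full and nuclear maps from a separable exact $C^*$-algebra satisfying the universal coefficient theorem into a norm ultraproduct of finite factors. We give a short proof of this result, for all the codomains they allow.

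The main point is that the auxiliary summand in the stable uniqueness theorem can be embedded in the trace-kernel ideal, orthogonally to the difference of the two maps. The stabilised unitary then already lies in the codomain. Stable uniqueness is itself obtained by two rounds of rotations. We use neither absorption theorems, Paschke duality, $K_1$-injectivity nor separabilisation.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Uniqueness of maps into II$_1$ factors}
By Voiculescu's theorem, ranks determine a representation of a $C^*$-algebra up to approximate unitary equivalence. When $\mathcal B(\mathcal H)$ is replaced by a II$_1$ factor, the trace takes the place of the rank, and Connes' theorem (\cite{Connes}) gives uniqueness of nuclear maps in the $2$-norm. Uniqueness in the operator norm is harder. Ding and Hadwin obtained it for approximately homogeneous domains, and Hadwin, Li and Liu for inductive limits of type I algebras (see the introduction of \cite{HW} for this history). Hua and White replaced these structural assumptions by the universal coefficient theorem (UCT).

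\begin{mainthm}[Hua--White, \cite{HW}]\label{thmA}
Let $A$ be a separable unital exact $C^*$-algebra which satisfies the UCT, and let $\calM$ be a II$_1$ factor. Two unital, injective and nuclear $^*$-homomorphisms $A\to\calM$ which induce the same trace on $A$ are approximately unitarily equivalent in norm.
\end{mainthm}

This comes from their main theorem, in which the factor may vary along a sequence. For matrix algebras it is a uniqueness theorem for quasidiagonal approximations.

\begin{mainthm}[Hua--White, \cite{HW}]\label{thmB}
Let $A$ be as in Theorem \ref{thmA}, and let $\calM_\omega$ be the norm ultraproduct of a sequence of finite von Neumann factors. Suppose that $\phi,\psi\colon A\to\calM_\omega$ are unital, full and nuclear $^*$-homomorphisms which agree on the trace, on $K_0$, and on $K_0(\,\cdot\,;\Zn)$ for every $n\geq2$. Then $\phi$ and $\psi$ are unitarily equivalent.
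\end{mainthm}

The most general form of the result is \cite[Theorem 5.1]{HW}, which allows an abstract class of codomains. We prove it as Theorem \ref{main}, where its dimension hypothesis turns out to be unnecessary.

\subsection*{Lifting along the trace-kernel extension}
We begin as Schafhauser does in \cite{Sch}, and as Hua and White do. Write $B$ for the ultraproduct and $J$ for its trace-kernel ideal. Connes' theorem allows one to assume that $\phi$ and $\psi$ agree modulo $J$, and the UCT shows that the resulting Cuntz pair is trivial in $KL_\nuc$. The stable uniqueness theorem of Lin and of Dadarlat and Eilers (\cite{Lin02,DE}) then compares $\phi\oplus\theta$ with $\psi\oplus\theta$ for some representation $\theta$. The difficulty is to remove $\theta$.

Schafhauser removes it using tensorial absorption of a UHF algebra, which is unavailable here. Hua and White instead prove that a Paschke dual algebra is $K_1$-injective, developing methods of Loreaux, Ng and Sutradhar. Szab\'o has since established this $K_1$-injectivity, and with it $KK$-uniqueness, for arbitrary absorbing representations (\cite{Szabo}). The shortest earlier route to Theorem \ref{thmB} known to us inserts his theorem into Schafhauser's argument; compare \cite[Section 3]{SchSurvey} and \cite{ELN}. On that route one constructs a suitable separable subextension, shows that its ideal is stable and has the corona factorisation property, obtains absorption from the Elliott--Kucerovsky theorem (\cite{EK}), and then applies the $KK$-uniqueness theorem. We bypass all four steps.

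\subsection*{Removing the auxiliary summand}
The Cuntz pair lives over a $\sigma$-unital hereditary subalgebra $I$ of $J$, and $\theta$ acts on a Hilbert $I$-module $H$. The unitary comparing $\phi\oplus\theta$ with $\psi\oplus\theta$ differs from $1$ by a \emph{compact} operator on $I\oplus H$. To transport it to $B$ we therefore need no unitary equivalence between $\phi\oplus\theta$ and $\phi$. It is enough to embed $I\oplus H$ into $B$, by a map which is the identity on $I$ and intertwines $\phi\oplus\theta$ with $\phi$. Such an embedding carries the compact operators into $B$, and it automatically intertwines $\psi\oplus\theta$ with $\psi$. It exists because, when $V(B)$ is totally ordered, each projection in $J$ is subequivalent to each projection outside $J$.

This cancellation (Proposition \ref{cancel}) is the new ingredient. The lemma which supplies the embedding adapts Kirchberg's method of realising nuclear maps as compressions by excising pure states, which also appears in \cite{KP,EK,MS}. Our proof of stable uniqueness combines two familiar devices: the alternating direct sums used to compare homotopic maps (as in \cite{Dad95}), and rotations built from a quasicentral approximate unit (in the spirit of \cite{Voi}). Gabe and Szab\'o use such approximate units for stable uniqueness in \cite{GS}.

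The only deep results we quote are Connes' theorem and the universal multicoefficient theorem, both of which the earlier proofs also use. Our method gives sequences of unitaries rather than paths. So it does not recover the asymptotic $KK$-uniqueness or $K_1$-injectivity theorems of \cite{HW,Szabo}, which Theorems \ref{thmA} and \ref{thmB} do not require.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the two quoted theorems, and Section \ref{sec:codomain} records standard properties of the codomains. Cancellation is proved in Section \ref{sec:cancel} and stable uniqueness in Section \ref{sec:stable}. They are combined in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a separable unital $C^*$-algebra. A completely positive map is \emph{nuclear} if it is a point-norm limit of compositions of completely positive maps through matrix algebras. A $^*$-homomorphism is \emph{full} if the image of each non-zero element lies in no proper ideal.

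\subsection{Hilbert modules and Cuntz pairs}
Let $I$ be a $\sigma$-unital $C^*$-algebra. For a Hilbert $I$-module $H$, write $\calL(H)$ and $\calK(H)$ for the adjointable and the compact operators, and $\Theta_{\xi,\eta}$ for the operator $\xi\langle\eta,\cdot\rangle$. A representation $\theta\colon A\to\calL(H)$ is \emph{weakly nuclear} if
\begin{equation}\label{coeff}
A\to M_m(I),\qquad a\mapsto\big[\langle\xi_i,\theta(a)\xi_j\rangle\big]_{i,j},
\end{equation}
is nuclear for all $m$ and all $\xi_1,\dots,\xi_m\in H$. This property passes to finite direct sums and to subrepresentations. For $H=\ell^2(I)$, where $\calK(H)=I\otimes\calK$, it is the usual notion for maps into $\calM(I\otimes\calK)$.

By a \emph{Cuntz pair} over $I$ we always mean a pair $(\phi,\psi)$ of weakly nuclear representations on $\ell^2(I)$ with $\psi(a)-\phi(a)$ compact for all $a\in A$. Representations on the module $I$ are regarded as acting on $I\oplus\ell^2(I)\cong\ell^2(I)$ by adding the zero representation.

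For a compact metric space $Y$, a Cuntz pair over $C(Y,I)$ has fibres $(\phi_y,\psi_y)$, which are Cuntz pairs over $I$. We call $(\phi_y,\psi_y)_{y\in Y}$ a \emph{continuous family}, and a \emph{homotopy} when $Y=[0,1]$. Skandalis' group $KK_\nuc(A,I)$ consists of the homotopy classes of Cuntz pairs, with zero element the class of $(0,0)$ (\cite{Sk}; see \cite{Sch,Gabe} for this picture). Its quotient $KL_\nuc(A,I)$ is defined using $\Nbar=\mathbb N\cup\{\infty\}$. A pair is zero in $KL_\nuc(A,I)$ precisely when it is homotopic to the fibre at $\infty$ of a continuous family over $\Nbar$ whose other fibres are all homotopic to $(0,0)$.

\subsection{Total $K$-theory and the universal coefficient theorem}
The total $K$-theory $\underline K(D)$ consists of the groups $K_i(D)$ and $K_i(D;\Zn)$, for $i=0,1$ and $n\geq2$. There are natural exact sequences (\cite[Proposition 1.8]{Schochet})
\begin{equation}\label{bockstein}
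0\to K_i(D)\otimes\Zn\to K_i(D;\Zn)\to\mathrm{Tor}(K_{1-i}(D),\Zn)\to0.
\end{equation}
A Cuntz pair over $I$ induces a map $[\phi,\psi]_*\colon\underline K(A)\to\underline K(I)$. Suppose the pair comes from $^*$-homomorphisms $\phi,\psi\colon A\to C$ which agree modulo an ideal $I\lhd C$, and let $j\colon I\to C$ be the inclusion. Then (see \cite[Proposition 2.1]{Sch})
\begin{equation}\label{difference}
\underline K(j)\circ[\phi,\psi]_*=\underline K(\phi)-\underline K(\psi).
\end{equation}
We need the injectivity part of the universal multicoefficient theorem.\footnote{For $KL$ as defined using $\Nbar$, see \cite{Dad05}, and \cite[Theorem 8.5]{CGSTW} for non-separable $I$. The UCT makes $A$ $KK$-equivalent to a commutative algebra, so $KK_\nuc(A,\cdot)\to KK(A,\cdot)$ is an isomorphism by \cite{Sk}. Applied to $I$ and $C(\Nbar,I)$, this identifies $KL_\nuc(A,I)$ with $KL(A,I)$.}

\begin{thm}[Dadarlat--Loring, \cite{DL}]\label{UMCT}
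Suppose that $A$ satisfies the UCT and that $I$ is $\sigma$-unital. A Cuntz pair over $I$ which induces the zero map $\underline K(A)\to\underline K(I)$ is zero in $KL_\nuc(A,I)$.
\end{thm}

\subsection{Uniqueness in the $2$-norm}
The second quoted result is a standard consequence of Connes' theorem.

\begin{thm}[{see \cite[Proposition 1.1]{Sch}}]\label{Connes}
Two unital nuclear $^*$-homomorphisms from $A$ to a finite factor which induce the same trace on $A$ are approximately unitarily equivalent in the $2$-norm.
\end{thm}

\section{Codomain hypotheses and the trace-kernel extension}\label{sec:codomain}

Fix a free ultrafilter $\omega$ on $\mathbb N$, and a sequence $(B_n)_n$ of unital $C^*$-algebras satisfying the \emph{codomain hypotheses} of \cite{HW}: each $B_n$ has real rank zero, stable rank one, a tracial state $\tau_n$, trivial $K_1$-group, and totally ordered Murray--von Neumann semigroup $V(B_n)$. Finite factors have all these properties. For the rest of the paper, $B=\prod_\omega B_n$ is the norm ultraproduct, $\tau$ is its limit trace,
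\[
J=\{x\in B:\tau(x^*x)=0\}
\]
is the trace-kernel ideal, and $q\colon B\to B/J$ is the quotient map.

Recall that real rank zero passes to matrix algebras. It gives each hereditary subalgebra an approximate unit of projections, and allows projections to be lifted from quotients (\cite{BP}). We also use the usual reindexing principle in ultraproducts: a countable system of $^*$-polynomial equations in bounded variables has a solution whenever each finite subsystem has arbitrarily good approximate solutions.

\begin{lem}\label{ultra}
The algebra $B$ has real rank zero and stable rank one, $V(B)$ is totally ordered, and $K_1(B)=0$. The quotient $B/J$ is a finite factor, namely the tracial ultraproduct of the algebras $\pi_{\tau_n}(B_n)''$.
\end{lem}

\begin{proof}
The two rank conditions pass to $B$, since functional calculus allows invertible $\epsilon$-approximants in $B_n$ to be chosen with inverses bounded in terms of $\epsilon$. Two projections in matrices over $B$ lift to sequences of projections, and one of the two possible subequivalences holds along $\omega$.

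Lift a unitary $u\in M_k(B)$ to unitaries $u_n\in M_k(B_n)$. Stable rank one and $K_1(B_n)=0$ show that $u_n$ is homotopic to $1$ (\cite{Rieffel}). By real rank zero, $u_n$ is then a limit of unitaries with finite spectrum (\cite{Lin93}), so $\|u_n-e^{ih_n}\|<1$ for some self-adjoint $h_n$ with $\|h_n\|\leq\pi$. Thus $u$ is within distance $1$ of an exponential, and is trivial in $K_1(B)$.

Kaplansky's density theorem identifies $B/J$ with the tracial ultraproduct, which is a finite von Neumann algebra. Its projections lift to $B$, so any two are comparable, and it is a factor.
\end{proof}

\begin{lem}\label{Ktheory}
Let $I\subseteq J$ be a hereditary subalgebra of $B$, and let $n\geq2$. Then $K_1(I)$ and $K_1(I;\Zn)$ vanish, and the maps $K_0(I)\to K_0(B)$ and $K_0(I;\Zn)\to K_0(B;\Zn)$ are injective.
\end{lem}

\begin{proof}
Let $L$ be the ideal of $B$ generated by $I$, and put $Q=B/L$. By Morita invariance (\cite{Exel}), the inclusion $I\to L$ is an isomorphism on $K$-theory. As $B$ has real rank zero and stable rank one, both maps $K_i(B)\to K_i(Q)$ are surjective. Hence $K_1(Q)=0$, and the six-term sequence gives $K_1(I)=0$ and an exact sequence
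\begin{equation}\label{ses}
0\to K_0(I)\to K_0(B)\to K_0(Q)\to0.
\end{equation}
In matrices over $B$, and hence over $Q$, any two projections are comparable. So every element of $K_0(B)$ or $K_0(Q)$ has the form $\pm[p]$. Both algebras are stably finite, having stable rank one, so these groups are torsion free. Therefore $K_0(I)$ is torsion free, and \eqref{ses} remains exact after tensoring with $\Zn$. The claims about coefficients now follow from \eqref{bockstein}.
\end{proof}

\section{Cancelling a weakly nuclear summand}\label{sec:cancel}

In this section $\phi\colon A\to B$ is a unital $^*$-homomorphism such that $q\circ\phi$ is injective. We first realise nuclear maps into $J$ as compressions of $\phi$, away from any given finite subset of $J$.

\begin{lem}\label{compress}
Let $\rho\colon A\to M_m(J)$ be a nuclear completely positive map. For all finite sets $\calF\subseteq A$ and $\calG\subseteq J$ and all $\epsilon>0$, there are $v_1,\dots,v_m\in J$ with
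\begin{equation}\label{realise}
\|v_i^*\phi(a)v_j-\rho(a)_{ij}\|<\epsilon\quad\text{and}\quad\|yv_i\|<\epsilon,\qquad a\in\calF,\ y\in\calG,\ 1\leq i,j\leq m.
\end{equation}
\end{lem}

\begin{proof}
Call a completely positive map from $A$ to a matrix algebra over $J$ \emph{realisable} if it satisfies the conclusion. Realisable maps are closed under point-norm limits. They are closed under $\rho\mapsto c^*\rho(\cdot)c$ for rectangular matrices $c$ over $B$, as one can multiply the row $(v_1,\dots,v_m)$ by $c$. They are also closed under sums. Indeed, having chosen $(v_i)_i$ for the first map, choose $(v_i')_i$ for the second with the elements $v_i^*\phi(a)$, for $a\in\calF\cup\calF^*$, added to $\calG$. The cross terms are then small, so $(v_i+v_i')_i$ works for the sum, with a fixed multiple of $\epsilon$ as the error.

For a positive functional $f$ on $M_r(A)$, define $\alpha_f\colon A\to M_r$ by $\alpha_f(a)_{ij}=f(a\otimes e_{ij})$. We claim that $\alpha_f(\cdot)\otimes p$ is realisable when $f$ is a pure state and $p\in J$ is a projection. Fix $\calF$, $\calG$ and $\epsilon$, and put $\Phi=\phi\otimes\mathrm{id}_{M_r}$. Pure states can be excised (\cite[Proposition 2.2]{AAP}), so there is a positive $x\in M_r(A)$ of norm one with
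\begin{equation}\label{excise}
\|x(b-f(b)1)x\|<\epsilon/4,\qquad b=a\otimes e_{ij},\ a\in\calF,\ 1\leq i,j\leq r.
\end{equation}
Since $q\circ\phi$ is injective, $\Phi((x-\tfrac12)_+)\notin M_r(J)$. By real rank zero, the hereditary subalgebra generated by this element contains a projection $e\notin M_r(J)$. Put $z=\sum_{y\in\calG}y^*y\otimes1_r$. From an approximate unit of $eM_r(J)e$, choose a projection $e_0$ with $\|(e-e_0)z(e-e_0)\|<\epsilon^2$.

As $e-e_0\notin M_r(J)$, this projection is not subequivalent to $p$. Since $V(B)$ is totally ordered, there is a column $w=(v_1,\dots,v_r)^{\mathrm T}$ over $B$ with $w^*w=p$ and $ww^*\leq e-e_0$. Then $v_i=v_ip\in J$, and $\|w^*zw\|<\epsilon^2$ gives $\|yv_i\|<\epsilon$ for $y\in\calG$. Let $g(t)=1/\max(t,\tfrac12)$, so that $\|g\|\leq2$ and $w=\Phi(xg(x))w$. For $b=a\otimes e_{ij}$ as in \eqref{excise},
\[
\|v_i^*\phi(a)v_j-f(b)p\|=\|w^*\Phi(b-f(b)1)w\|\leq4\|x(b-f(b)1)x\|<\epsilon.
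\]
This proves the claim.

Every completely positive map $\alpha\colon A\to M_r$ equals $\alpha_f$ for the positive functional $f([a_{ij}])=\sum_{i,j}\alpha(a_{ij})_{ij}$. So $\alpha(\cdot)\otimes p$ is realisable, by the Krein--Milman theorem and the closure properties. Letting $p$ run through an approximate unit of $J$, we see that $c^*(\alpha(\cdot)\otimes1)c$ is realisable for every $c\in M_{r,m}(J)$.

Finally, let $\beta\colon M_r\to M_m(J)$ be completely positive. Its Choi matrix $[\beta(e_{ij})]_{i,j}$ has a square root in $M_{rm}(J)$. Rearranging each row of the square root as an $r\times m$ matrix gives $c_1,\dots,c_{rm}\in M_{r,m}(J)$ with $\beta(t)=\sum_kc_k^*(t\otimes1)c_k$ for $t\in M_r$. Thus $\beta\circ\alpha$ is realisable, and $\rho$ is a point-norm limit of such compositions.
\end{proof}

We can now remove the auxiliary summand, with no loss in the estimates.

\begin{prop}\label{cancel}
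Let $I\subseteq J$ be a $\sigma$-unital $C^*$-subalgebra with $\phi(A)I\subseteq I$, and let $\psi\colon A\to B$ be a $^*$-homomorphism with $(\psi-\phi)(A)\subseteq I$. Let $\phi$ and $\psi$ act on $I$ by left multiplication, and let $\theta$ be a unital weakly nuclear representation of $A$ on a countably generated Hilbert $I$-module $H$. For each unitary $u\in1+\calK(I\oplus H)$, there is a unitary $w\in B$ with
\begin{equation}\label{cancel.1}
\|w\phi(a)-\psi(a)w\|\leq\|u(\phi\oplus\theta)(a)-(\psi\oplus\theta)(a)u\|,\qquad a\in A.
\end{equation}
\end{prop}

\begin{proof}
Let $(\xi_i)_i$ generate $H$, and let $s\in I$ be strictly positive. Apply Lemma \ref{compress} to the maps \eqref{coeff}, with $1\in\calF$ and $\calG=\{s\}$. As $\phi$ and $\theta$ are unital, the resulting elements satisfy $\|v_i\|^2\leq\|\xi_i\|^2+\epsilon$. Since $A$ is separable, reindexing gives a sequence $(v_i)_i$ in $B$ with
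\[
v_i^*\phi(a)v_j=\langle\xi_i,\theta(a)\xi_j\rangle\quad\text{and}\quad sv_i=0,\qquad a\in A,\ i,j\in\mathbb N.
\]
In particular $Iv_i=0$. Write $X=I\oplus H$ and $\sigma=\phi\oplus\theta$. On a dense submodule of $X$, set
\[
T\Big(b,\sum_i\xi_ib_i\Big)=b+\sum_iv_ib_i\in B,\qquad b,b_i\in I.
\]
Since $I\phi(A)\subseteq I$ annihilates each $v_i$, the cross terms vanish, and
\begin{equation}\label{T}
T(x)^*\phi(a)T(y)=\langle x,\sigma(a)y\rangle,\qquad a\in A.
\end{equation}
The case $a=1$ shows that $T$ is well defined and isometric. So it extends to a right $I$-module map $X\to B$ satisfying \eqref{T} for all $x,y\in X$. For $z=\phi(a)T(x)-T(\sigma(a)x)$, expanding $z^*z$ by \eqref{T} gives zero. Thus $\phi(a)T(x)=T(\sigma(a)x)$.

As $T$ preserves inner products, it induces a $^*$-homomorphism
\[
\Pi\colon\calK(X)\to B,\qquad\Pi(\Theta_{x,y})=T(x)T(y)^*
\]
(see \cite[Lemma 2.2]{KPW}). Checking on the operators $\Theta_{x,y}$, we find that
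\begin{equation}\label{Pi}
\Pi(\sigma(a)k)=\phi(a)\Pi(k),\qquad\Pi(k\sigma(a))=\Pi(k)\phi(a),\qquad\Pi(b\oplus0)=b,
\end{equation}
for $a\in A$, $k\in\calK(X)$ and $b\in I=\calK(I)$.

Write $u=1+k$. Then $w=1+\Pi(k)$ is a unitary in $B$. For $a\in A$, put $d=\psi(a)-\phi(a)\in I$. The operator
\[
u(\phi\oplus\theta)(a)-(\psi\oplus\theta)(a)u=k\sigma(a)-\sigma(a)k-(d\oplus0)-(d\oplus0)k
\]
is compact. By \eqref{Pi}, its image under $\Pi$ is
\[
\Pi(k)\phi(a)-\phi(a)\Pi(k)-d-d\,\Pi(k)=w\phi(a)-\psi(a)w.
\]
Since $\Pi$ is contractive, \eqref{cancel.1} follows.
\end{proof}

\section{Stable uniqueness}\label{sec:stable}

Proposition \ref{cancel} accepts any unital weakly nuclear summand, so the summand may depend on the accuracy required. This weak form of the stable uniqueness theorem (cf.\ \cite{Lin02,DE,Dad05}) can be read off from the definition of $KL_\nuc$.

Let $I$ be any $\sigma$-unital $C^*$-algebra. Fix a finite set $\calF$ of contractions in $A$ which contains $1$, and $\delta>0$. For representations $\sigma,\sigma'$ on the same Hilbert $I$-module $X$, write $\sigma\sim_\delta\sigma'$ if some unitary $u\in1+\calK(X)$ satisfies $\|u\sigma(a)-\sigma'(a)u\|\leq\delta$ for all $a\in\calF$. This relation is symmetric, and is preserved by finite direct sums with the same $\delta$.

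\begin{lem}\label{rotate}
Let $(\phi_y,\psi_y)_{y\in Y}$ be a continuous family of Cuntz pairs over $I$. There is $\eta>0$ such that $\psi_y\oplus\phi_z\sim_\delta\phi_y\oplus\psi_z$ whenever $\mathrm{dist}(y,z)<\eta$.
\end{lem}

\begin{proof}
We suppress the argument $a\in\calF$, and write $d_y=\psi_y-\phi_y$. The algebra $C(Y,I\otimes\calK)$ has an approximate unit of constant functions, and taking convex combinations makes it quasicentral (\cite[Theorem 1]{Arveson}). So there is a positive contraction $h\in I\otimes\calK$ such that, with $c=(1-h^2)^{1/2}$, each of
\[
[h,\phi_y],\quad[h,\psi_y],\quad[c,\phi_y],\quad cd_y,\quad d_yc
\]
has norm less than $\delta/4$, for all $y\in Y$. The functions $y\mapsto h\phi_y$ and $y\mapsto\psi_yh$ are uniformly norm continuous. Choose $\eta$ so that each varies by less than $\delta/4$ between points at distance less than $\eta$.

The unitary $R=\left(\begin{smallmatrix}c&-h\\h&c\end{smallmatrix}\right)$ is a compact perturbation of $1$, and
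\[
R(\psi_y\oplus\phi_z)-(\phi_y\oplus\psi_z)R=
\begin{pmatrix}
[c,\phi_y]+cd_y&[\phi_y,h]+h(\phi_y-\phi_z)\\
[h,\psi_y]+(\psi_y-\psi_z)h&[c,\phi_z]-d_zc
\end{pmatrix}.
\]
When $\mathrm{dist}(y,z)<\eta$, each entry has norm less than $\delta/2$, so the matrix has norm less than $\delta$.
\end{proof}

\begin{prop}\label{stable}
Let $\phi,\psi\colon A\to\calL(I)$ be unital representations forming a Cuntz pair which is zero in $KL_\nuc(A,I)$, and let $\epsilon>0$. There is a unital weakly nuclear representation $\theta$ of $A$ on a countably generated Hilbert $I$-module such that $\phi\oplus\theta\sim_\epsilon\psi\oplus\theta$.
\end{prop}

\begin{proof}
Choose $0<\delta<1/2$ with $2\delta+8\delta^2\leq\epsilon$. By hypothesis there are a continuous family over $\Nbar$ and a homotopy from $(\phi,\psi)$ to its fibre at $\infty$. Apply Lemma \ref{rotate} to a fine subdivision of this homotopy, then to the step from $\infty$ to a sufficiently large $n\in\mathbb N$, and then to a fine subdivision of a homotopy from the $n$th fibre to $(0,0)$. This gives Cuntz pairs $(\phi_i,\psi_i)_{i=0}^N$ with $(\phi_0,\psi_0)=(\phi\oplus0,\psi\oplus0)$, with $\phi_N=\psi_N=0$, and with
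\[
\psi_i\oplus\phi_{i+1}\sim_\delta\phi_i\oplus\psi_{i+1},\qquad0\leq i<N.
\]
The lemma also gives $\psi_i\oplus\phi_i\sim_\delta\phi_i\oplus\psi_i$, by taking $y=z$. Put
\[
\theta_0=\phi_1\oplus\psi_1\oplus\dots\oplus\phi_{N-1}\oplus\psi_{N-1}\oplus\phi_N.
\]
Bracketing the summands in two ways, without changing their order, we get
\begin{align*}
\psi_0\oplus\theta_0&=(\psi_0\oplus\phi_1)\oplus(\psi_1\oplus\phi_2)\oplus\dots\oplus(\psi_{N-1}\oplus\phi_N)\\
&\sim_\delta(\phi_0\oplus\psi_1)\oplus(\phi_1\oplus\psi_2)\oplus\dots\oplus(\phi_{N-1}\oplus\psi_N)\\
&=\phi_0\oplus(\psi_1\oplus\phi_1)\oplus\dots\oplus(\psi_{N-1}\oplus\phi_{N-1})\oplus\psi_N\\
&\sim_\delta\phi_0\oplus(\phi_1\oplus\psi_1)\oplus\dots\oplus(\phi_{N-1}\oplus\psi_{N-1})\oplus\phi_N=\phi_0\oplus\theta_0.
\end{align*}
So $\phi_0\oplus\theta_0\sim_{2\delta}\psi_0\oplus\theta_0$, by means of some unitary $u$.

It remains to discard the degenerate part. Both representations send $1$ to the same projection $P$. Its range is $I\oplus H$, where $H$ is the range of $\theta_0(1)$, a countably generated module. Let $\theta$ be the restriction of $\theta_0$ to $H$. As $1\in\calF$, we have $\|[u,P]\|\leq2\delta$. Hence $t=PuP\in1+\calK(I\oplus H)$ has $\|1-t^*t\|\leq4\delta^2$ and $\|1-tt^*\|\leq4\delta^2$, and it intertwines $\phi\oplus\theta$ and $\psi\oplus\theta$ on $\calF$ up to $2\delta$. The unitary $t|t|^{-1}\in1+\calK(I\oplus H)$ is within $4\delta^2$ of $t$, so it implements $\phi\oplus\theta\sim_\epsilon\psi\oplus\theta$.
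\end{proof}

\section{Uniqueness theorems}\label{sec:main}

\subsection{Main uniqueness theorem}
The following contains \cite[Theorem 5.1]{HW}.\footnote{Exactness of $A$ need not be assumed, as it follows from the existence of a nuclear embedding.}

\begin{thm}\label{main}
Let $A$ be a separable unital $C^*$-algebra satisfying the UCT. For each $n$, let $B_n$ be a unital $C^*$-algebra with real rank zero, stable rank one, a tracial state, $K_1(B_n)=0$ and $V(B_n)$ totally ordered. Let $B=\prod_\omega B_n$, with limit trace $\tau$. Suppose that $\phi,\psi\colon A\to B$ are unital, full and nuclear $^*$-homomorphisms with
\[
\tau\circ\phi=\tau\circ\psi,\qquad K_0(\phi)=K_0(\psi),\qquad K_0(\phi;\Zn)=K_0(\psi;\Zn)\quad(n\geq2).
\]
Then $\psi=\mathrm{Ad}(w)\circ\phi$ for some unitary $w\in B$.
\end{thm}

\begin{proof}
By Lemma \ref{ultra}, Theorem \ref{Connes} and reindexing in the tracial ultraproduct $B/J$, the maps $q\circ\phi$ and $q\circ\psi$ are unitarily equivalent. Unitaries in a von Neumann algebra are exponentials, so they lift to $B$. After conjugating $\psi$, we may thus assume that $q\circ\phi=q\circ\psi$. This map is injective, since $\phi$ is full and $J$ is a proper ideal.

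Let $D=C^*(\phi(A),\psi(A))$, choose a strictly positive element $s$ of the separable algebra $D\cap J$, and set $I=\overline{sBs}\subseteq J$. This is a $\sigma$-unital hereditary subalgebra of $B$. It contains $D\cap J$, and hence $(\psi-\phi)(A)$. As $Ds\subseteq D\cap J$, it is an ideal in $D+I$. The actions of $\phi$ and $\psi$ on $I$ are weakly nuclear: for $b_1,\dots,b_m\in I$, the completely positive map $x\mapsto[b_i^*xb_j]_{i,j}$ sends $B$ into $M_m(I)$, and $\phi$ and $\psi$ are nuclear. So $(\phi,\psi)$ is a Cuntz pair over $I$.

The map $[\phi,\psi]_*\colon\underline K(A)\to\underline K(I)$ is zero. Indeed, by Lemma \ref{Ktheory} the odd components of $\underline K(I)$ vanish and the even components inject into those of $B$, where \eqref{difference} and our hypotheses apply. By Theorem \ref{UMCT}, the pair is zero in $KL_\nuc(A,I)$.

Let $\calF\subseteq A$ be a finite set of contractions containing $1$, and let $\epsilon>0$. Proposition \ref{stable} provides a unital weakly nuclear $\theta$ with $\phi\oplus\theta\sim_\epsilon\psi\oplus\theta$. Proposition \ref{cancel} then provides a unitary $w\in B$ with $\|w\phi(a)-\psi(a)w\|\leq\epsilon$ for $a\in\calF$. Since $A$ is separable, reindexing yields a unitary in $B$ which conjugates $\phi$ exactly to $\psi$.
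\end{proof}

\subsection{Embeddings into finite factors and their ultraproducts}
Finite factors satisfy the codomain hypotheses, so Theorem \ref{thmB} is a special case of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\phi,\psi\colon A\to\calM$ be the two maps. They are full, since $\calM$ is simple. The trace identifies $K_0(\calM)$ with $\mathbb R$, so $K_0(\phi)=K_0(\psi)$. As $K_1(\calM)=0$, the sequence \eqref{bockstein} gives $K_0(\calM;\Zn)=0$. Thus Theorem \ref{thmB} applies to the compositions of $\phi$ and $\psi$ with the diagonal embedding $\calM\to\calM_\omega$. Lift the resulting unitary to a sequence of unitaries in $\calM$. As $A$ is separable, a subsequence $(u_k)_k$ satisfies $\|u_k\phi(a)u_k^*-\psi(a)\|\to0$ for all $a\in A$.
\end{proof}

\end{document}
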